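\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmi}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Zp}{\mathbb Z_{(p)}}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\F}{\mathcal F}
\newcommand{\gr}{\mathbf{gr}}
\newcommand{\abe}{\mathfrak a}
\newcommand{\bS}{\mathbf S}
\newcommand{\PP}{\mathbb P}
\newcommand{\AQ}{\mathrm{AQ}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Integral extensions between classical functors from free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\abe$ be the abelianization functor on finitely generated free groups. We determine the abelian groups $Ext^i_{\F(\gr)}(F\circ\abe,G\circ\abe)$, in all degrees and including their torsion, when $F$ is any tensor product of symmetric, exterior and divided powers and $G$ is any tensor product of exterior and divided powers. The case where all exponents equal one is Vespa's computation for tensor powers. When $G$ is a tensor power we also give a formula valid for every functor $F$. As an application, we find exactly which primes occur in the torsion of the Ext-groups between exterior powers, and we show that torsion of every prime power order occurs.
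\end{abstract}

\maketitle

By a theorem of Djament \cite{D}, the stable cohomology of automorphism groups of free groups with polynomial coefficients is controlled by Ext-groups in the category $\F(\gr)$ of functors from finitely generated free groups to abelian groups. The basic computation there is due to Vespa \cite{V}: the group $Ext^*_{\F(\gr)}(T^n\circ\abe,T^m\circ\abe)$ is concentrated in degree $m-n$, where it is free on the surjections from $m$ to $n$. Rationally this determines the Ext-groups between symmetric powers $S^n$, exterior powers $\Lambda^n$ and divided powers $\Gamma^n$. Integrally it does not.

The closest integral results are those of Arone \cite{A}. He computes the extensions from $T^n\circ\abe$ to $\Lambda^m\circ\abe$ and $\Gamma^m\circ\abe$, and those from $\Lambda^n\circ\abe$ to $\Lambda^m\circ\abe$ for $n\leq3$. For larger $n$ he constructs a spectral sequence. Kim and Vespa \cite{KV} compute the extensions from $\abe$ to $S^m\circ\abe$ in degrees $1$, $2$, $m-2$ and $m-1$. Here we treat all pairs
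$$F=X_{\alpha_1}^{n_1}\otimes\dots\otimes X_{\alpha_k}^{n_k},\qquad G=X_{\gamma_1}^{m_1}\otimes\dots\otimes X_{\gamma_l}^{m_l},$$
where $X_0=S$, $X_1=\Lambda$, $X_2=\Gamma$, $\alpha_j\in\{0,1,2\}$ and $\gamma_i\in\{1,2\}$.

The answer is expressed in terms of words. Fix a prime $p$. A \emph{state} is a pair $(q,w)$ with $q\in\Z$ and $w\in\Z\cup\{\infty\}$; we call $q$ its degree. A \emph{letter} $(s,\ep)\in\Z\times\{0,1\}$ can be used for two kinds of moves:
$$\begin{array}{lll}
\text{\emph{ascending},}&\text{allowed if } s>w:&(q,w)\mapsto(q+2s(p-1)+1-\ep,\ ps-\ep),\\[2pt]
\text{\emph{descending},}&\text{allowed if } q/2<s\leq w:&(q,w)\mapsto(q+2s(p-1)-\ep,\ ps-\ep).
\end{array}$$
An ascending (resp.\ descending) \emph{word} from a state is a finite, possibly empty, succession of allowed moves of that kind. Its length is written $\ell$.

Let $M$ be the set of non-zero $\mu\in\N^l$ such that $\mu_i\leq1$ whenever $\gamma_i=2$, and put $h(\mu)=\sum_i(\gamma_i-1)\mu_i$. A \emph{generator} is a quadruple $(j,\mu,I,J)$ with $1\leq j\leq k$ and $\mu\in M$, where:
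\begin{itemize}
\item $I$ is an ascending word from $(\alpha_j-1-h(\mu),0)$, which must be empty if $\mu\in p\N^l$;
\item if $(q,w)$ is the final state of $I$, then $J$ is a descending word from $(q,w)$ when $h(\mu)=0$, and from $(q,\infty)$ when $h(\mu)>0$.
\end{itemize}
Its degree is that of the state reached after $IJ$. Its weight is
$$(p^{\ell(I)+\ell(J)}e_j,\ p^{\ell(J)}\mu)\in\N^k\times\N^l,$$
where $e_j$ is the $j$-th basis vector. Let $K$ be the $\Zp$-algebra which is polynomial on the generators of even degree and exterior on those of odd degree. We make it a differential algebra as follows. If the word $IJ$ of a generator $x$ ends in a letter $(s,0)$, then $dx=py$, where $y$ is obtained by changing this letter to $(s,1)$. All other generators are cycles.

\begin{thmi}\label{main}
For $F$ and $G$ as above, the groups $Ext^i_{\F(\gr)}(F\circ\abe,G\circ\abe)$ are finitely generated, and for every prime $p$
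$$Ext^i_{\F(\gr)}(F\circ\abe,G\circ\abe)\otimes\Zp\simeq H^{i-\kappa}\big(Hom(K_{\mathbf n,\mathbf m},\Zp)\big).$$
Here $K_{\mathbf n,\mathbf m}$ is the part of $K$ of weight $((n_j),(m_i))$, and $\kappa=\sum\gamma_im_i-\sum\alpha_jn_j$.
\end{thmi}

The complex $K$ is a tensor product of complexes with one or two algebra generators. So the theorem gives a generating function for the cyclic summands of each order (Proposition \ref{series}). If $F=(\Lambda^1)^{\otimes n}$ and $G=(\Lambda^1)^{\otimes m}$, only empty words contribute. The monomials are then the ordered partitions of $\{1,\dots,m\}$ into $n$ blocks, and we recover Vespa's groups.

When the target is a tensor power, the source can be arbitrary. Let $\partial_jF$ be the Dold--Puppe stabilization, in each variable, of the $j$-th cross-effect of $F$, evaluated at $\Z$ (see Section 1). Let $S(m,j)$ be the number of partitions of an $m$-element set into $j$ blocks.

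\begin{thmi}\label{tensor}
For every functor $F$ from finitely generated free abelian groups to abelian groups and every $m\geq1$,
$$Ext^i_{\F(\gr)}(F\circ\abe,T^m\circ\abe)\simeq\bigoplus_{j=1}^m H^{i-m+j}\big((\partial_jF)^\vee\big)^{\oplus S(m,j)}.$$
\end{thmi}

For exterior powers, Theorem \ref{main} has the following consequence. We write $\sigma_p(n)$ for the sum of the digits of $n$ in base $p$.

\begin{thmi}\label{torsion}
Let $n,m,r\geq1$.
\begin{enumerate}
\item The graded group $Ext^*_{\F(\gr)}(\Lambda^n\circ\abe,\Lambda^m\circ\abe)$ has $p$-torsion if and only if either $n>p$ and $\sigma_p(n)\leq m$, or $n=p$ and $p\nmid m$.
\item For $(n,m)=(p^{r+1},p^{r-1})$ it has a direct summand $\Z/p^r$.
\end{enumerate}
\end{thmi}

Our isomorphisms are additive; we do not describe Yoneda products. We also do not determine the groups whose target contains a symmetric power (see Remark \ref{limit}).

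Section 1 proves Theorem \ref{tensor} and is independent of the rest. The proof of Theorem \ref{main} takes three steps. In Section 2 we express the Ext-groups by means of an $E_\infty$-algebra, which we split over $\Z$ into one factor for each ray of weights. In Section 3 we compute the homology of the factors modulo $p$. In Section 4 we determine their Bockstein spectral sequences. The last section contains the applications.

Several ideas come from elsewhere. The bar construction and the exponential property are the tools of \cite{V}. Proposition \ref{division} is related to Arone's passage from groups to spaces \cite{A} and to the higher Hochschild homology studied in \cite{PV}. Division of $E_\infty$-algebras, after Lannes, appears in \cite{Fr}. The form of the answer follows Cartan \cite{C}; see \cite{T} for analogous results on strict polynomial functors. The tower of Section 3 is modelled on the EHP filtration, and words with an inadmissible and an admissible part occur in the proof of the Whitehead conjecture \cite{KP}.

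\medskip
\textbf{Notation}: Complexes are graded homologically, $C[r]$ is $C$ shifted up by $r$, and $H^i=H_{-i}$. We put $C^\vee=RHom(C,\Z)$. A complex is \emph{$c$-connective} if it has no homology below degree $c$. It has \emph{finite type} if its homology is bounded below and finitely generated in each degree. The letter $\pi$ denotes an object of $\gr$, and $\tilde\Z[X]$ is the reduced free abelian group on a pointed set $X$. \emph{Free strictly commutative} means polynomial on even generators and exterior on odd ones.

\section{Computation of $Ext^*_{\F(\gr)}(F\circ\abe,T^m\circ\abe)$}

Let $K(\Z,r)$ be the simplicial abelian group with normalized complex $\Z[r]$. For $r_1,\dots,r_j\geq1$ put
$$F(r_1,\dots,r_j)=cr_jF\big(K(\Z,r_1),\dots,K(\Z,r_j)\big).$$
We define $\partial_jF$ as the homotopy colimit of the complexes $F(r_1,\dots,r_j)[-\sum r_i]$ along the suspension maps. We need the following form of the suspension theorem of \cite{DP}.

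\begin{lm}\label{susp}
The complex $F(r_1,\dots,r_j)$ is $(\sum r_i)$-connective. It has the same homology as $\partial_jF[\sum r_i]$ in degrees less than $\sum r_i+\min r_i$.
\end{lm}

\begin{proof}
Cross-effects vanish when one variable is zero, and $K(\Z,r)$ is zero in simplicial degrees less than $r$. The first assertion follows by the Eilenberg--Zilber theorem. Now replace $K(\Z,r_i+1)$ by the bar construction of $K(\Z,r_i)$. After normalization, the first column is $F(r_1,\dots,r_j)$. The other columns are cross-effects in which $r_i$ is repeated, so the first assertion gives the range in which suspension is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tensor}]
The Ext-groups are the cohomology of $C^\vee$, where
$$C=Hom(-,\Z)^{\otimes m}\otimes^L_\gr(F\circ\abe).$$
A complex of abelian groups is determined up to quasi-isomorphism by its homology. So it suffices to show that $C$ has the homology of $\bigoplus_j\partial_jF[m-j]^{\oplus S(m,j)}$.

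For a simplicial group $H$ put $L(H)=\Z[Hom(-,H)]\otimes^L_\gr(F\circ\abe)$. This preserves weak equivalences, since $Hom(\Z^{*q},H)=H^q$. If $H$ is degreewise in $\gr$, the Yoneda lemma gives $L(H)=F(\abe H)$.

Take $r\geq2$ and $X=\Delta^{r+1}/\partial\Delta^{r+1}$, and let $H$ be the Kan loop group of $X$. Let $D$ be the total cofibre of the cube $U\mapsto L(H^U)$, where $U\subset\{1,\dots,m\}$. We compute $D$ below degree $(m+1)r$ in two ways.

First, $D=\tilde\Z[Hom(-,H)]^{\otimes m}\otimes^L_\gr(F\circ\abe)$. Since $H\simeq\Omega S^{r+1}$, the only reduced homology of $Hom(\pi,H)$ below degree $2r$ is $Hom(\pi,\Z)$ in degree $r$, naturally in $\pi$. Hence $D$ has the homology of $C[mr]$ in our range.

Second, the loop group of $X^U$ is degreewise in $\gr$ and maps to $H^U$ by a natural weak equivalence. Its abelianization has normalized complex $\tilde C_*(X^U)[-1]$. By the shuffle map this complex is equivalent, naturally in $U$, to
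$$\bigoplus_{\emptyset\neq B\subset U}\Z[r_B],\qquad r_B=|B|(r+1)-1.$$
Expanding $F$ into cross-effects gives $D\simeq\bigoplus F(r_{B_1},\dots,r_{B_j})$, where the sum runs over the sets $\{B_1,\dots,B_j\}$ of non-empty subsets covering $\{1,\dots,m\}$. We apply Lemma \ref{susp}. If the cover is not a partition, then $\sum r_{B_i}\geq(m+1)r$ and the term does not contribute. For a partition, $\sum r_{B_i}=mr+m-j$, and the term has the homology of $\partial_jF[mr+m-j]$ in our range. Letting $r$ tend to infinity finishes the proof.
\end{proof}

\section{Extensions and division of algebras}

\subsection*{Recollections}
Let $\Bbbk$ be $\Z$, $\Zp$ or $\Fp$. An \emph{algebra} is an $\N$-graded $E_\infty$-algebra $A$ in the derived $\infty$-category of $\Bbbk$, with $A_0=\Bbbk$ (see \cite{L}). The grading is called the weight, and finite type is understood weight by weight. A \emph{multigraded algebra} is graded by $\N\times\N^l$, and its part of first weight zero is $\Bbbk$.

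Both kinds of algebras form pointed presentable $\infty$-categories. The coproduct is $\otimes$, the cofibre of $A\to B$ is $B\otimes_A\Bbbk$, and the suspension is $\Sigma A=\Bbbk\otimes_A\Bbbk$. A \emph{comultiplication} on $A$ is an algebra map $A\to A\otimes A$ whose composites with the two projections are homotopic to the identity. Left adjoint functors preserve comultiplications.

Write $\PP$ for the free algebra functor and $\AQ$ for derived indecomposables. The functor $\AQ$ is left adjoint to the trivial algebra functor, and this adjunction is the stabilization of the category of algebras \cite{BM}. The powers of the augmentation ideal give the following fact \cite{HH}; the filtration is finite because the $t$-th power lies in weights at least $t$.
\begin{equation}\label{filt}
\parbox{0.85\textwidth}{In each weight, $A$ has a natural finite filtration with associated graded $\PP(\AQ A)$.}
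\end{equation}
Hence $\AQ$ detects equivalences in any range of weights bounded above, and $A$ has finite type if $\AQ A$ does. If $\AQ A$ is concentrated in a single weight, then $A\simeq\PP(\AQ A)$.

Let $A^{(d)}$ be $A$ with weights multiplied by $d$. This functor is fully faithful and has a left adjoint $v_d$. The \emph{shear} $A\langle w\rangle$, with $A\langle w\rangle_n=A_n[2wn]$, is the weightwise tensor product of $A$ with a polynomial algebra on a class of weight $1$ and degree $2w$. Shearing is an autoequivalence. By comparing right adjoints, one sees that $v_d$ commutes with extension of scalars and that
\begin{equation}\label{vd}
\AQ(v_dA)_t\simeq\AQ(A)_{dt},\qquad v_{pd}(A^{(p)})\simeq v_dA.
\end{equation}

\subsection*{The algebras $\bS_f$}
For a free module $V$ and $i\in\{0,1,2\}$, let $E_i(V)$ be the graded commutative algebra with $X_i^n(V)$ in weight $n$ and degree $in$. For $g\leq0$, let $V_g$ be the cosimplicial module with normalized complex $\Bbbk[g]$. Functors are applied to cosimplicial modules levelwise and then totalized.

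All the cosimplicial objects we use have bounded normalized complexes in each weight. Their totalizations are thus finite limits in each weight, and they commute with tensor products by the Eilenberg--Zilber theorem. The normalized bar construction is also finite in each weight. It follows that if $B$ is levelwise free over $A$, then $A\to B\to B\otimes_A\Bbbk$ totalizes to a cofibre sequence.

For $f\leq1$ put $\bS_f=E_2(V_{f-2})$. The diagonal of $V_{f-2}$ gives it a comultiplication. The next lemma is a form of d\'ecalage.

\begin{lm}\label{dec}
There are equivalences of algebras $\Sigma\bS_{f-1}\simeq\bS_f$, and $\bS_f\simeq E_i(V_{f-i})$ for $i\in\{0,1,2\}$ with $i\geq f$. In particular $\bS_0$ is polynomial on a class of degree $0$, and $\bS_1$ is exterior on a class of degree $1$.
\end{lm}

\begin{proof}
Take the exact sequence $0\to V_{g-1}\to W\to V_g\to0$ in which the normalized complex of $W$ is $\Bbbk\xrightarrow{=}\Bbbk$. Since $W$ is contractible, $E_i(W)\simeq\Bbbk$. The cofibre sequence $E_2(V_{g-1})\to E_2(W)\to E_2(V_g)$ gives the first equivalence.

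For $i=0,1$, consider the commutative differential algebra $E_i(W)\otimes E_{i+1}(V_{g-1})$ with its Koszul differential. It maps to $E_i(V_g)$ by a levelwise quasi-isomorphism. It also projects onto $E_{i+1}(V_{g-1})$, and this is an equivalence after totalization because $W$ is contractible. So $E_i(V_g)\simeq E_{i+1}(V_{g-1})$.
\end{proof}

Put $L_n=\AQ(\bS_0)_n$. By the lemma, $\AQ(\bS_f)_n\simeq L_n[f]$. Over $\Z$ we have $\Sigma^r\bS_0=S(\tilde\Z[S^r])$, so that
$$L_n\simeq\mathop{\mathrm{hocolim}}_r\ \tilde C_*\big((S^r)^{\wedge n}/\mathfrak S_n\big)[-r].$$
These are the layers of the symmetric product filtration of the Eilenberg--Mac Lane spectrum. Their homology is classical.

\begin{thm}[Cartan \cite{C}, Nakaoka \cite{N}]\label{nak}
The complex $L_n$ is $0$-connective and of finite type, and $L_1=\Z$. For $n>1$, the homology of $L_n\otimes\Zp$ is killed by $p$, and it is zero unless $n$ is a power of $p$. A basis of $H^*(L_{p^b};\Fp)$ is given by the admissible monomials
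$$\beta^{\delta_b}P^{s_b}\cdots\beta^{\delta_1}P^{s_1},\qquad \delta_i\in\{0,1\},\quad s_1\geq1,\quad s_{i+1}\geq ps_i+\delta_i,$$
where $\beta^\delta P^s$ means $Sq^{2s+\delta}$ if $p=2$.
\end{thm}

Setting $\ep_i=1-\delta_i$ identifies these monomials, with their degrees, with the ascending words of length $b$ from $(0,0)$.

\subsection*{Division}
In the rest of this section $\Bbbk=\Z$. Let $N$ be a multigraded algebra whose components are perfect complexes. For a multigraded algebra $Y$, define an algebra $N\circ Y$ by
$$(N\circ Y)_n=\prod_\mu N_{n,\mu}\otimes Y_{n,\mu}.$$
The functor $N\circ-$ is accessible and preserves limits. We write $A\mapsto A:N$ for its left adjoint. Since $N\circ-$ preserves limits, it commutes with the trivial algebra functor. Taking left adjoints, we get, naturally in $A$ and $N$,
\begin{equation}\label{AQdiv}
\AQ(A:N)_{n,\mu}\simeq\AQ(A)_n\otimes N_{n,\mu}^\vee.
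\end{equation}

Let $R$ be the free strictly commutative ring on $y_1,\dots,y_l$, where $y_i$ has degree $\gamma_i-1$. Its augmentation ideal $\bar R$ has basis $(y^\mu)_{\mu\in M}$, and $y^\mu$ has degree $h(\mu)$. From now on
$$N=\Z\oplus(\bar R\otimes z\Z[z]),$$
where $z$ has degree $0$ and $y^\mu z^n$ has weight $(n,\mu)$.

\begin{prop}\label{division}
The complex $RHom_{\F(\gr)}(F\circ\abe,G\circ\abe)[\kappa]$ is the dual of
$$\bigoplus_{\mu^1+\dots+\mu^k=\mathbf m}\ \bigotimes_{j=1}^k(\bS_{\alpha_j-1}:N)_{n_j,\mu^j}.$$
\end{prop}

\begin{proof}
Put $E(\pi)=\bigotimes_iE_{\gamma_i}(\abe\pi)$. This is a functor to $\N^l$-graded commutative algebras. It defines a lax symmetric monoidal functor $\rho$ from multigraded complexes to graded complexes of functors on $\gr$, with left adjoint $\lambda$:
$$\rho(Y)(\pi)_n=\prod_\mu E(\pi)_\mu\otimes Y_{n,\mu},\qquad\lambda(Z)_{n,\mu}=E_\mu^\vee\otimes^L_\gr Z_n.$$
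The functor $\lambda$ is symmetric monoidal. Indeed it preserves the unit, and it suffices to test its oplax structure on representable functors. There the structure map is dual to the multiplication $E(\pi)\otimes E(\pi')\to E(\pi*\pi')$, which is an isomorphism. So the adjunction passes to algebras \cite[\S7.3.2]{L}. Moreover $\lambda(Z)_{n,\mu}^\vee=RHom(Z_n,E_\mu)$. It is therefore enough to prove that $\lambda(E_\alpha\circ\abe)\simeq\bS_{\alpha-1}:N$ as multigraded complexes.

Algebras are tensored over pointed spaces; we denote this operation by $\odot$. Put $\mathcal H(A)(\pi)=B\pi\odot A$. The $q$-simplices of $B\pi$ form the pointed set $\gr(\Z^{*q},\pi)$. By the Yoneda lemma, $\mathcal H$ is thus left adjoint to
$$Z\mapsto\mathrm{Tot}\ \mathrm{fib}\big(Z(\Z^{*\bullet})\to Z(1)\big).$$
For $Z=\rho(Y)$, the fibre consists of the factors with $\mu\neq0$. We have $\abe(\Z^{*\bullet})=V_{-1}$, so Lemma \ref{dec} gives an equivalence of algebras
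$$\mathrm{Tot}\,E(\Z^{*\bullet})\simeq\bigotimes_i\bS_{\gamma_i-1}\simeq R.$$
Hence the right adjoint of $\lambda\mathcal H$ is $N\circ-$, that is, $\lambda\mathcal H(A)\simeq A:N$.

It remains to identify $\mathcal H(\bS_{\alpha-1})$ with $E_\alpha\circ\abe$ as a graded complex of functors. Since $\pi$ is free, the natural map $\tilde\Z[B\pi]\to K(\abe\pi,1)$ is a homotopy equivalence. For $\alpha=1,2$, the natural d\'ecalage equivalence \cite[I.4.3.2]{I} gives
$$B\pi\odot E_{\alpha-1}(\Z)=E_{\alpha-1}(\tilde\Z[B\pi])\simeq E_{\alpha-1}(K(\abe\pi,1))\simeq E_\alpha(\abe\pi).$$
For $\alpha=0$ we apply this levelwise, which is allowed because the totalizations are finite in each weight:
$$B\pi\odot\bS_{-1}\simeq E_0(\tilde\Z[B\pi]\otimes V_{-1})\simeq E_1(\abe\pi\otimes V_{-1})\simeq E_0(\abe\pi).$$
The last step is the argument of Lemma \ref{dec}, with the exact sequence tensored by $\abe\pi$.
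\end{proof}

Call a pair $(d,\mu)$ with $d\geq1$ and $\mu\in M$ \emph{primitive} if $\gcd(d,\mu_1,\dots,\mu_l)=1$.

\begin{prop}\label{rays}
If $A$ has a comultiplication, there is an equivalence of multigraded complexes
$$A:N\simeq\bigotimes_{(d,\mu)\ \mathrm{primitive}}Y^{d,\mu},\qquad
Y^{d,\mu}=\begin{cases}v_dA&\text{if }h(\mu)=0,\\ \PP\big(\AQ(A)_d[-h(\mu)]\big)&\text{if }h(\mu)>0.\end{cases}$$
Here the free algebra is generated in weight one, and the part of weight $t$ of $Y^{d,\mu}$ is placed in weight $(td,t\mu)$.
\end{prop}

\begin{proof}
For $(d,\mu)$ primitive, let $N^{d,\mu}\subset N$ be the subalgebra generated by $u=y^\mu z^d$. Every monomial of $N$ other than $1$ is, in a unique way, a power of such an element $u$. So the augmentation ideal of $N$ is, as a graded group, the direct sum of those of the $N^{d,\mu}$.

Fix an upper bound on all the weights, and let $U$ be the finite set of primitive pairs within this bound. The iterated comultiplication and the inclusions $N^{d,\mu}\subset N$ give an algebra map
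$$A:N\longrightarrow(A:N)^{\otimes U}\longrightarrow\bigotimes_{(d,\mu)\in U}A:N^{d,\mu}.$$
After applying $\AQ$, its components are the maps induced by the inclusions. By (\ref{AQdiv}) and (\ref{filt}), it is an equivalence within the bound.

If $h(\mu)=0$, then $N^{d,\mu}$ is polynomial on $u$. The functor $N^{d,\mu}\circ-$ restricts an algebra to the weights $(td,t\mu)$ and then applies $(-)^{(d)}$. Its left adjoint is therefore $v_d$, regraded as stated. If $h(\mu)>0$, then $u^2=0$. By (\ref{AQdiv}), $\AQ(A:N^{d,\mu})$ is $\AQ(A)_d[-h(\mu)]$, in a single weight. So $A:N^{d,\mu}$ is free on this complex.
\end{proof}

\section{Computation of $H_*(v_{p^b}\bS_f;\Fp)$}

In this section $\Bbbk=\Fp$. The homology of an algebra carries natural additive Dyer--Lashof operations, which multiply weights by $p$ \cite{May}. We put $Q^{s,\ep}=\beta^\ep Q^s$ for $p$ odd, and $Q^{s,\ep}=Q^{2s-\ep}$ for $p=2$. This operation has degree $2s(p-1)-\ep$. For a word $J$, let $Q^J$ be the corresponding composite, with the first letter applied first.

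A family of homogeneous classes is a \emph{free system} if the monomials in these classes, with odd classes occurring at most once, form a basis of the homology. We use two known computations.

\begin{thm}\label{known}
\begin{enumerate}
\item \emph{(\cite[I.4]{CLM})} If $t$ runs through a homogeneous basis of $H_*(C)$, then the classes $Q^Jt$, with $J$ descending from $(|t|,\infty)$, form a free system for $\PP(C)$.
\item \emph{(Priddy \cite{P})} Let $f<0$ and let $\iota$ be the fundamental class of $S(V_f)$. The classes $Q^J\iota$, with $J$ descending from $(f,0)$, form a free system for $S(V_f)$.
\end{enumerate}
\end{thm}

Here is the translation from the usual statements. After the first letter, $s\leq w$ is the admissibility condition, and $2s>q$ is the excess condition. In (2), one writes $P^i=Q^{-i}$, so the initial bound $w=0$ says that only the operations $P^i$ with $i\geq0$ occur; $P^0$ is not the identity. For $p=2$ both algebras are polynomial. Our list then consists of the usual polynomial generators together with the squares of the odd ones, which are the words whose last move has $2s-\ep=q$. Statement (1) is proved in \cite{CLM} for chains on spaces. It extends to all complexes because $\PP(C)\langle w\rangle\simeq\PP(C[2w])$ and $\PP$ preserves filtered colimits.

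For $w\in\Z$ and $q\leq2w+1$, put $\bS(q,w)=\bS_{q-2w}\langle w\rangle$. Its fundamental class has degree $q$.

\begin{prop}\label{modp}
Let $b\geq0$ and $q\leq2w+1$. For each ascending word $I$ of length $b$ from $(q,w)$, there is a class $t_I\in H_*(v_{p^b}\bS(q,w))$, of weight one and of degree the final degree of $I$, with the following property. The classes $Q^Jt_I$, with $J$ descending from the final state of $I$, form a free system.
\end{prop}

Two lemmas are needed for the proof.

\begin{lm}\label{EHP}
Let $q\leq2s-1$, and put $q_\ep=q+2s(p-1)+1-\ep$. There are an algebra $\bar\bS(q,s)$ and cofibre sequences
\begin{gather*}
\bS(q,s)\to\bar\bS(q,s)\to\bS(q_0,ps)^{(p)},\\
\bar\bS(q,s)\to\bS(q,s-1)\to\bS(q_1,ps-1)^{(p)}.
\end{gather*}
\end{lm}

\begin{proof}
For an $\Fp$-vector space $V$, let $\bar S(V)$ be the quotient of $S(V)$ by the $p$-th powers of the elements of $V$. The Frobenius and the Verschiebung give natural sequences
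$$S(V)^{(p)}\to S(V)\to\bar S(V),\qquad\bar S(V)\to\Gamma(V)\to\Gamma(V)^{(p)}.$$
In each of them the second term is free over the first, with quotient the third. Take $V=V_g$ with $g=q-2s\leq-1$, and totalize. By Lemma \ref{dec}, $S(V_g)\simeq\bS_g$ and $\Gamma(V_g)\simeq\bS_{g+2}\langle-1\rangle$. Rotating the first sequence, we get cofibre sequences
$$\bS_g\to\bar S(V_g)\to\bS_{g+1}^{(p)},\qquad\bar S(V_g)\to\bS_{g+2}\langle-1\rangle\to(\bS_{g+2}\langle-1\rangle)^{(p)}.$$
Now shear by $s$ and use $A^{(p)}\langle s\rangle=(A\langle ps\rangle)^{(p)}$.
\end{proof}

\begin{lm}\label{LH}
Let $X\to Y\to Z$ be a cofibre sequence of algebras. If a homogeneous basis of $H_*Z$ lifts to $H_*Y$, the lifts form a basis of $H_*Y$ over $H_*X$.
\end{lm}

\begin{proof}
The lifts define a map of $X$-modules $X\otimes H_*Z\to Y$. Its cone $C$ satisfies $\Bbbk\otimes_XC\simeq0$. If $C$ were non-zero, it would agree with $\Bbbk\otimes_XC$ in its lowest non-zero weight. So $C\simeq0$.
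\end{proof}

\begin{proof}[Proof of Proposition \ref{modp}]
We use induction on $b$. Let $b=0$. If $w=0$, the statement is Theorem \ref{known}(2) for $q<0$. It is clear for $q=0,1$, where no descending move is allowed. By the Cartan formula, shearing by $w$ turns $Q^{s,\ep}$ on weight $n$ into $Q^{s+wn,\ep}$, up to a unit. This carries the descending words from $(q-2w,0)$ bijectively to those from $(q,w)$, and so settles all $w$.

Let $b\geq1$. For $s\geq w$ put $Y(s)=v_{p^b}\bS(q,s)$. Applying $v_{p^b}$ to Lemma \ref{EHP} gives a tower
$$\cdots\to Y(w+2)\to\bar Y(w+2)\to Y(w+1)\to\bar Y(w+1)\to Y(w).$$
By (\ref{vd}), the cofibres of its maps are the algebras $Z(s,\ep)=v_{p^{b-1}}\bS(q',w')$. Here $(s,\ep)$ runs through the ascending moves from $(q,w)$, and $(q',w')$ is the resulting state. The inductive hypothesis applies to them. We also have
\begin{equation}\label{conn}
\AQ(Y(s))_t\simeq L_{tp^b}[q+2s(tp^b-1)].
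\end{equation}
By (\ref{filt}), the connectivity of the augmentation ideal of $Y(s)$ tends to infinity with $s$.

Consider weight one. By (\ref{conn}), $Y(w)_1\simeq L_{p^b}[q+2w(p^b-1)]$. The substitution $s_i\mapsto s_i+wp^{i-1}$ is a bijection from the ascending words of length $b$ from $(0,0)$ to those from $(q,w)$, and it raises final degrees by $q+2w(p^b-1)$. We sort the latter words by their first letter. Theorem \ref{nak} and the inductive hypothesis then give an equality of finite numbers
$$\dim H_i(Y(w)_1)=\sum_{s,\ep}\dim H_i(Z(s,\ep)_1).$$
In a cofibre sequence of complexes, the dimension of $H_i$ of the middle term is at most the sum of the other two. Equality forces the map to $H_i$ of the cofibre to be onto. Since $H_i(Y(s)_1)=0$ for large $s$, equality holds at every stage of the tower. So each stage surjects onto its cofibre in homology of weight one.

Lift each class $t_{I'}$ of $Z(s,\ep)$ to the corresponding stage. The operations are natural, so applying the $Q^J$ to these lifts and multiplying them lifts the monomial basis of $H_*Z(s,\ep)$. Thus Lemma \ref{LH} applies at every stage. For $I=(s,\ep)I'$, let $t_I$ be the image in $H_*Y(w)$ of the lift of $t_{I'}$. For each $s'$, the monomials in those $Q^Jt_I$ whose first letter has $s\leq s'$, with odd classes occurring at most once, then form a basis of $H_*Y(w)$ over $H_*Y(s')$.

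Finally, $H_*Y(w)$ is bounded below in each weight. In a given weight and degree, the augmentation ideal of $H_*Y(s')$ therefore contributes nothing when $s'$ is large. This proves the proposition.
\end{proof}

\section{Computation of $Ext^*_{\F(\gr)}(F\circ\abe,G\circ\abe)$}

Let $Y$ be an algebra over $\Zp$. Its Bockstein spectral sequence $(E^r,\beta_r)$ is multiplicative and starts with $E^1=H_*(Y;\Fp)$ and $\beta_1=\beta$. We recall two formulas from \cite{May} and \cite[Chapter I]{CLM}. Their universal examples are extended powers of Moore complexes, so they hold for any $Y$.
\begin{itemize}
\item[(B1)] $\beta\circ Q^{s,0}=Q^{s,1}$. In particular, if $p=2$ and $y$ has degree $2s-1$, then $y^2=\beta Q^{s,0}y$.
\item[(B2)] If $x\in E^r$ has degree $2s$ and $\beta_rx=y$, then $\beta_{r+1}(x^p)=x^{p-1}y$. The exception is $p=2$, $r=1$, where $\beta_2(x^2)=xy+Q^{s,0}y$.
\end{itemize}
The following lemma takes us from $\Fp$ to $\Zp$. It adapts the computation of the Bockstein spectral sequence of free infinite loop spaces in \cite[I.4]{CLM}.

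\begin{lm}\label{bock}
Let $Y$ be an algebra of finite type over $\Zp$ with a comultiplication. Assume that $H_*(Y;\Fp)$ has a free system of primitive classes, with span $W$. Assume also that $W$ has a homogeneous basis made of reductions $c$ of integral classes and of pairs $x$, $y=\beta x$. Then $Y$ is quasi-isomorphic, weight by weight, to the free strictly commutative $\Zp$-algebra $K_W$ on this basis, with $dx=py$ and $dc=dy=0$.
\end{lm}

\begin{proof}
As a coalgebra, $E^1$ is the tensor product of the coalgebras spanned by the allowed powers of each member of the free system. Its primitives are therefore spanned by $W$ and by the $p^j$-th powers of the even members. If $p=2$, every primitive whose degree is not divisible by $4$ thus lies in $W$. In particular, for $y\in W$ of degree $2s-1$, the primitives $y^2$ and $Q^{s,0}y$ lie in $W$.

Filter $E^1$ by the spans of the products of at most $t$ elements of $W$. This filtration is finite in each weight and stable under $\beta$. Squares of odd elements of $W$ vanish if $p$ is odd and lie in $W$ if $p=2$. So the associated graded algebra is free strictly commutative on $W$.

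The homology of this associated graded algebra is free strictly commutative on the classes $c$, and on $x^p$ and $x^{p-1}y$ for the pairs with $x$ even. These classes lift to the cycles $c$, $x^p$ and $y'$ of $E^1$, where $y'=x^{p-1}y$ for $p$ odd and $y'=xy+Q^{|x|/2,0}y$ for $p=2$. Hence the spectral sequence of the filtration degenerates, and these cycles form a free system for $E^2$. By (B1), odd classes have square zero in $E^2$.

By (B2) and induction on $r\geq2$, the page $E^r$ is free strictly commutative on the classes
\begin{equation}\label{pages}
c,\qquad x^{p^{r-1}},\qquad\beta_r(x^{p^{r-1}})=x^{p^{r-1}-p}y'\qquad(x\text{ even}).
\end{equation}
In $K_W$ we have $d(xy^j)=py^{j+1}$ for $x$ odd, and $d(x^j)=jp\,x^{j-1}y$ for $x$ even. By the K\"unneth formula, the Bockstein pages of $K_W$ have the same dimensions as those of $Y$ in each weight and degree.

These dimensions determine a complex of finite type over $\Zp$. Indeed, $E^\infty$ gives the ranks. If $a_{r,i}$ is the number of summands $\Z/p^r$ in $H_i$, then $\dim E^r_i-\dim E^{r+1}_i=a_{r,i}+a_{r,i-1}$, and $a_{r,i}=0$ for $i$ small.
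\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{nak}, (\ref{AQdiv}) and (\ref{filt}), each $\bS_f:N$ has finite type. Proposition \ref{division} then shows that the Ext-groups are finitely generated, and that we may localize at $p$ before dualizing.

Apply Proposition \ref{rays} to $A=\bS_f$ with $f=\alpha_j-1$, and localize. If $d$ is not a power of $p$, then $\AQ(Y^{d,\mu})=0$ by Theorem \ref{nak}, so this factor is trivial. The remaining primitive pairs are the $(p^b,\mu)$, with $b=0$ if $\mu\in p\N^l$. It suffices to show that $Y=Y^{p^b,\mu}$ is quasi-isomorphic to the tensor factor of $K$ generated by the $(j,\mu,I,J)$ with $\ell(I)=b$.

The algebra $H_*(Y;\Fp)$ has a free system $Q^Jt_I$ indexed by exactly these generators, with the right degrees and weights. For $h(\mu)=0$ this is Proposition \ref{modp}. For $h(\mu)>0$ we have $Y=\PP(L_{p^b}[f-h(\mu)])$, and it follows from Theorems \ref{nak} and \ref{known}(1).

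In both cases $Y$ has a comultiplication. The classes $t_I$ are primitive because they have weight one. The classes $Q^Jt_I$ are then primitive because the operations are natural and additive.

It remains to describe $\beta$ on their span. If $J$ ends in $(s,0)$, then by (B1) the Bockstein changes this letter to $(s,1)$. This pairs the classes with $J$ non-empty, as in $K$. The classes with $J$ empty span $H_*(Y_1;\Fp)$, and $Y_1$ is a shift of $L_{p^b}$. If $b=0$, there is one such class and it is integral. If $b>0$, then $\beta$ is acyclic on $H_*(Y_1;\Fp)$, since $p$ kills $H_*(Y_1)$. This space thus has a basis of pairs $x,\beta x$. As it is bounded below, its graded dimension determines the number of pairs in each degree. So these numbers are the same as for the pairing of the words $I$ by their last letter. Lemma \ref{bock} now gives the required quasi-isomorphism.
\end{proof}

\begin{rem}\label{limit}
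The proof of Proposition \ref{division} also works when some $\gamma_i$ is $0$, with a tensor factor $\bS_{-1}$ in $R$. But this algebra is not given by a basis of monomials, and the proof of Proposition \ref{rays} does not apply to it. This is why symmetric powers are excluded from the target.
\end{rem}

\section{Applications}

We first turn Theorem \ref{main} into a count of cyclic summands. For a generator $x$, put $[x]=t^{|x|}u^{\mathrm{weight}(x)}$, where $u$ is a family of $k+l$ variables. Define
$$\Pi_1=\frac{\prod_{x\ \mathrm{odd}}(1+[x])}{\prod_{x\ \mathrm{even}}(1-[x])},\qquad
\Pi_r=\Pi_\infty\prod_{x\ \mathrm{even},\ dx\neq0}\frac{1+t^{-1}[x]^{p^{r-1}}}{1-[x]^{p^{r-1}}}\quad(r\geq2),$$
where $\Pi_\infty$ is defined like $\Pi_1$, using only the generators with $I$ and $J$ empty.

\begin{prop}\label{series}
The rank of $Ext^i_{\F(\gr)}(F\circ\abe,G\circ\abe)$ is the coefficient of $t^{i-\kappa}u^{(\mathbf n,\mathbf m)}$ in $\Pi_\infty$. The number of its summands $\Z/p^r$ is the coefficient of the same monomial in
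$$\frac{t}{1+t}\,(\Pi_r-\Pi_{r+1}).$$
\end{prop}

\begin{proof}
By (\ref{pages}), $\Pi_r$ is the Poincar\'e series of the $r$-th Bockstein page of $K$. Use the last paragraph of the proof of Lemma \ref{bock} and the universal coefficient theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torsion}]
Here $k=l=1$ and every word starts from $(0,0)$, where no descending move is allowed. The generators with empty word are classes $c_\mu$ of degree $0$ and weight $(1,\mu)$, for $\mu\geq1$. The others have weight $(p^{a+b},p^a\mu)$ with $a\geq0$, $b\geq1$ and $p\nmid\mu$. For $a=0$, each such weight carries infinitely many generators.

(1) The complex $K$ is the direct sum of $\Zp[c_1,c_2,\dots]$ and of the ideal $\mathcal I$ generated by the other generators. This ideal is rationally acyclic and its differential is divisible by $p$. So there is $p$-torsion exactly when $\mathcal I$ contains a non-zero monomial of weight $(n,m)$.

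Suppose it does. Then $n\geq p$, and $n$ is a sum of at most $m$ powers of $p$, so $\sigma_p(n)\leq m$. If $n=p$, the monomial is a single generator, so $p\nmid m$.

For the converse there are three cases.
\begin{itemize}
\item If $n=p$ and $p\nmid m$, take a generator of weight $(p,m)$.
\item If $m\geq n>p$, multiply a generator of weight $(p,1)$ by $c_1^{n-p-1}c_{m-n+p}$.
\item Let $\sigma_p(n)\leq m<n$. We can write $n$ as a sum of $e$ powers of $p$ for each $e$ in the progression $\sigma_p(n),\sigma_p(n)+p-1,\dots,n$. Choose the largest such $e\leq m$. Then $m-e\leq p-2$, and one of the powers exceeds $1$. Multiply $e$ generators with these first weights and with second weights $1+m-e,1,\dots,1$, choosing the ones with non-empty word distinct.
\end{itemize}

(2) Let $x$ be the generator with $\mu=1$, $I=((1,0),(p+1,0))$ and $J$ empty. It has even degree and weight $(p^2,1)$. Write $dx=py$. The monomials $x^{p^{r-1}}$ and $x^{p^{r-1}-1}y$ span a direct summand of $K$ of weight $(p^{r+1},p^{r-1})$, whose differential is multiplication by $p^r$.
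\end{proof}

\begin{ex}
Take $F=\Lambda^2$, $G=\Lambda^m$ and $p=2$. If $m$ is odd, there is one generator of weight $(2,m)$ in each degree $q\geq2$. If $m$ is even, there is none. So the torsion consists of one $\Z/2$ in each even degree $i>m$ when $m$ is odd, and is zero otherwise. This agrees with \cite{A}.

Now take $F=\Lambda^4$ and $G=\Lambda^2$. For $p=2$, the monomials of weight $(4,2)$ are the products of two distinct generators of weight $(2,1)$ and, for each $q\geq2$, one further monomial in each of the degrees $2q,\dots,3q-2$. For $p=3$, they are the products of $c_1$ with the generators of weight $(3,1)$. We obtain
$$Ext^i_{\F(\gr)}(\Lambda^4\circ\abe,\Lambda^2\circ\abe)\simeq(\Z/2)^{a_i}\oplus(\Z/3)^{b_i},$$
where
$$\sum a_it^i=\frac{t^3(1+t^2)}{(1-t^2)(1-t^3)},\qquad\sum b_it^i=\frac{t^3}{1-t^4}.$$
\end{ex}

\begin{rem}
For $F=S^n$ and $G=\Lambda^m$, the generators with empty word are odd. So the rank in degree $m-n$ is the number of partitions of $m$ into $n$ \emph{distinct} parts. The formula for this pair in Theorem 4.2 of the arXiv text of \cite{V} gives zero for $n\geq2$. It omits the surjections whose fibres have pairwise distinct cardinalities.
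\end{rem}

\end{document}
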